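# Completeness of compact Kleinian affine four-manifolds with parallel volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kleinian Markus conjecture predicts that $\mathbb R^n$ is the only domain divided by a group of volume-preserving affine maps. It is known for solvable groups, for linear holonomy of real rank one or contained in $\mathrm{SO}(2,2)$, and for convex domains of small dimension. We prove it in dimension at most four, with no further assumption on the group or on the domain. We also show that, in every dimension, the solvable radical of the group can be factored out.

## 1. Introduction

A compact affine manifold need not be geodesically complete, as the Hopf manifolds show. Markus conjectured that a parallel volume form forces completeness. This was proved for abelian holonomy by Smillie, for nilpotent holonomy by Fried, Goldman and Hirsch [FGH], and for some solvable groups by Goldman and Hirsch [GH2]. Carrière [Ca] proved it for linear holonomy of discompacity one, which includes flat Lorentz manifolds.

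Beyond discompacity one, most results concern *Kleinian* manifolds. These are the compact quotients $\Gamma\backslash\Omega$ of a domain $\Omega\subset\mathbb R^n$, that is, of a non-empty connected open set. Tholozan [Th] showed that they are complete when the linear holonomy lies in $\mathrm{SU}(n,1)$ or $\mathrm{SO}(3,\mathbb C)$. Jo and Kim [JK] treated convex domains of dimension at most five.

Recently, Diaf, Galiay and Hanounah settled the case of $\mathrm{SO}(2,2)$ [DGH1]. They presented this as a first step towards the Kleinian Markus conjecture in dimension four, which they left open. In [DGH2] they settled, in all dimensions, the cases of solvable holonomy and of semisimple linear holonomy of real rank one. That paper also reports work of Hanounah on non-Zariski-dense linear holonomy in $\mathrm{SL}_3(\mathbb R)$.

Here we resolve the four-dimensional problem in full.

**Theorem 1.1.** *Let $n\le4$, and let $\Gamma\subset \mathrm{SL}_n(\mathbb R)\ltimes\mathbb R^n$ act properly discontinuously and cocompactly on a domain $\Omega\subset\mathbb R^n$. Then $\Omega=\mathbb R^n$.*

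### 1.1. Compact manifolds

**Corollary 1.2.** *A compact connected affine manifold of dimension at most four with parallel volume is complete if and only if its holonomy group acts properly discontinuously on its developing image. In particular, it is complete whenever its developing map is injective.*

Indeed, the image is then $\mathbb R^n$. For a torsion-free subgroup $\Gamma'$ of finite index in the holonomy group, a finite cover of the manifold maps to $\Gamma'\backslash\mathbb R^n$ by a local diffeomorphism. This map is a covering by compactness, so the developing map is a diffeomorphism.

### 1.2. The method

We first remove the solvable radical, which leaves a short list of Levi factors. All of them except $\mathrm{SL}_3(\mathbb R)$ and $\mathrm{SL}_4(\mathbb R)$ yield to Carrière's degenerating ellipsoids, combined with the crossing argument of [Th, DGH1, DGH2].

In the two remaining cases the boundary may contain only complete lines, and these need not cross. We show that such a line bounds a half-plane in $\partial\Omega$, comparable to a wing of a crooked plane [Dr]. The half-planes impose sign conditions in the spirit of Margulis' opposite sign lemma. From these we build a vector field near the ends of $\Omega$ whose degree is both one and zero.

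### 1.3. Beyond dimension four

Sections 2 and 3 hold in every dimension, apart from Corollaries 2.4(2) and 3.3. We do not settle the conjecture for $n\geq5$, and we claim nothing about manifolds whose holonomy does not act properly on the developing image.

## 2. Divisible domains

We say that $\Gamma$ *divides* $\Omega$ if it acts properly discontinuously and cocompactly on it. Put $V=\mathbb R^n$ and $\Lambda=V\setminus\Omega$. We write $g(x)$ for the image of a point, and $gw$ for the image of a vector under the linear part of $g$. The singular values of the linear part are $\sigma_1(g)\geq\dots\geq\sigma_n(g)$.

The group $\Gamma$ is finitely generated, and we freely replace it by subgroups of finite index. Thus $\Gamma$ is torsion-free, its Zariski closure $G$ is Zariski connected, and $\Gamma$ lies in the identity component of the Lie group $G$. A property holds for *generic* $\delta\in\Gamma$ if it holds on a non-empty Zariski open set.

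### 2.1. The algebraic hull

**Fact 2.1** (Goldman–Hirsch [GH1, GH2]). *If $\Gamma\subset \mathrm{SL}_n(\mathbb R)\ltimes\mathbb R^n$ divides a domain, then $G$ is transitive on $V$. Moreover, the volume class of the quotient comes from $H^n(\Gamma;\mathbb R)$. Hence the real cohomological dimension satisfies $\operatorname{cd}\Gamma\geq n$.*

For $g\in\mathrm{SL}_m(\mathbb R)$, let $\lambda(g)$ and $\mu(g)$ list in decreasing order the logarithms of the moduli of its eigenvalues and of its singular values. The element $g$ is *loxodromic* if the entries of $\lambda(g)$ are distinct.

**Fact 2.2** (Benoist [B1, B2], Abels–Margulis–Soifer [AMS]). *Let $\Delta\subset\mathrm{SL}_m(\mathbb R)$ be a Zariski dense subgroup.*

1. *The closed cone spanned by $\lambda(\Delta)$ is convex, has non-empty interior in $\{\sum\lambda_i=0\}$, and is invariant under $(\lambda_1,\dots,\lambda_m)\mapsto(-\lambda_m,\dots,-\lambda_1)$.*
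2. *If an open cone meets it, then the vectors $\lambda(g)$ in this open cone, with $g\in\Delta$ loxodromic, generate a dense subgroup of $\{\sum\lambda_i=0\}$.*
3. *There is $C$ such that for each $g\in\Delta$, some loxodromic $g'\in\Delta$ satisfies $|\lambda(g')-\mu(g)|\le C$.*

### 2.2. Flats in the boundary

A flat disc contained in $\Lambda$ is *approachable* if it is a limit of flat discs of the same dimension contained in $\Omega$. A line is approachable if all its compact segments are. Since transverse intersections are stable, **an approachable disc cannot cross a flat piece of $\Lambda$ transversally**.

Fix a compact $K\subset\Omega$ with $\Gamma K=\Omega$, and $\epsilon>0$ such that the closed $\epsilon$-neighbourhood of $K$ lies in $\Omega$. For $x\in\Omega$ choose $g_x$ with $x\in g_xK$, and put $\sigma_k(x)=\sigma_k(g_x)$. The ellipsoid $\mathcal E_x=x+g_xB_\epsilon$ lies in $\Omega$. For $y\in\mathcal E_x$, the element $g_x^{-1}g_y$ belongs to a fixed finite set.

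Assume $\Omega\neq V$. We have $\sigma_1\geq1$, while $\sigma_n(x)\to0$ as $x$ tends to a boundary point. Let $k\in\{1,\dots,n-1\}$ be the largest index such that $\sigma_k$ is bounded away from zero on each bounded subset of $\Omega$.

**Lemma 2.3.** *The boundary $\partial\Omega$ contains an affine $k$-plane $P$, each point of which is the centre of an approachable $k$-disc of $P$. The direction of $P$ is a limit of the spans of the $k$ longest axes of ellipsoids $\mathcal E_{x_i}$ with $\sigma_{k+1}(x_i)\to0$.*

*Proof.* Choose $x_i\to x$ with $\sigma_{k+1}(x_i)\to0$, such that these spans converge. Let $P$ be the plane through $x$ with the limit direction. Call $y\in P$ *good* if it is a limit of points $y_i\in\Omega$ with $g_{x_i}^{-1}g_{y_i}$ in a finite set. By properness, good points lie in $\partial\Omega$.

For good $y$, the ellipsoid $\mathcal E_{y_i}$ contains a $k$-disc centred at $y_i$, of radius bounded below locally uniformly in $y$. Moreover, $\mathcal E_{y_i}-y_i$ lies in a fixed dilate of $\mathcal E_{x_i}-x_i$. So these discs converge to a disc of $P$, all of whose points are good. As $x$ is good, all of $P$ is. ∎

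**Corollary 2.4.**

1. *We have $k\neq n-1$.*
2. *If $n=4$ and $k=2$, no translate $gP$ is transverse to $P$. In particular, the linear part of $\Gamma$ is reducible.*

*Proof.* If $k=n-1$, the hyperplanes $gP$ cannot cross, so they are parallel. They lie in the boundary of the connected set $\Omega$ and avoid $\Omega$, so there are at most two of them. This contradicts Fact 2.1.

In (2), the directions of the planes $gP$ meet pairwise non-trivially. Hence they all contain a line or all lie in a hyperplane. Their intersection or their span is then a proper non-zero invariant subspace. ∎

## 3. Removing the solvable radical

As in work on the Auslander conjecture [To], it is convenient to leave the affine category temporarily. Consider quadruples $(G,X,\Gamma,\Omega)$ with the following properties.

- The Zariski connected real algebraic group $G$ acts faithfully and transitively on $X$ and preserves a volume density.
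- A point stabilizer contains a maximal reductive subgroup of $G$, so the unipotent radical $U$ is transitive.
- The group $\Gamma$ is torsion-free, is Zariski dense in $G$, and divides the domain $\Omega\subset X$.
- We have $\operatorname{cd}\Gamma\geq\dim X$.

By Fact 2.1, a divisible affine domain with parallel volume gives such a quadruple.

**Lemma 3.1.** *Let $A_0\subset\Gamma$ be a non-trivial abelian normal subgroup, with Zariski closure $A$. Then $A$ is a vector group acting freely and properly on $X$, the group $A_0$ is a lattice in $A$, and $\Omega$ is $A$-invariant.*

*Proof.* The semisimple elements of $A$ form a normal reductive subgroup of $G$. It lies in every point stabilizer, so it is trivial. Thus $A$ is a vector group, and the discrete Zariski dense subgroup $A_0$ is a lattice.

Suppose a point of $\Omega$ had a non-zero stabilizer in $A$. Infinitely many elements of $A_0$ lie arbitrarily close to this subspace, which contradicts properness (compare [DGH2, §2]). Since $A$ is normal and $G$ is transitive, $A$ acts freely. The quotient map is a principal $A$-bundle $U/U_o\to U/U_oA$, so the action is proper.

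It remains to show that $\partial\Omega$ is $A$-invariant. Let $x_i=g_i(p_i)\to x\in\partial\Omega$, with $p_i$ in a compact set $K\subset\Omega$. Choose a small closed ball $B\subset A$ such that $K'=(B-B)K$ lies in $\Omega$.

Conjugation by $g_i$ preserves the Haar measure of the torus $A/A_0$. Hence a Hausdorff limit of the images of $g_iBg_i^{-1}$ in this torus has positive measure. By Steinhaus' theorem, its difference set is a neighbourhood of zero. So every small $a\in A$ is a limit of elements $\alpha_ib_i$, with $\alpha_i\in A_0$ and $b_i\in g_i(B-B)g_i^{-1}$.

Thus $a(x)$ is a limit of points of $\alpha_ig_iK'$. Suppose $a(x)\in\Omega$. Then $\alpha_ig_i$ takes finitely many values, so $\alpha_i(x_i)$ stays bounded. Since $A$ acts properly, $\alpha_i$ and $g_i$ take finitely many values, which is incompatible with $x\in\partial\Omega$.

Therefore $a(x)\in\partial\Omega$, and $\partial\Omega$ meets each $A$-orbit in an open and closed set. ∎

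**Proposition 3.2.** *Any quadruple with $\Omega\neq X$ has a quotient quadruple with the same property, in which $\Gamma$ embeds discretely in the adjoint group of a Levi factor $S$ of $G$. In particular, $\dim X$ is at most the dimension of the symmetric space of $S$.*

*Proof.* If $\Gamma$ meets the solvable radical of $G$ non-trivially, it has a subgroup $A_0$ as in Lemma 3.1. Then $\Gamma/A_0$ divides $\Omega/A\subsetneq X/A$, acting with finite kernel. The volume descends because $\Gamma$ preserves a lattice of $A$. Also,
$$\operatorname{cd}(\Gamma/A_0)\geq\operatorname{cd}\Gamma-\dim A.$$
After dividing by the kernel of the action and passing to finite index, we obtain a quadruple of smaller dimension.

We may therefore assume that $\Gamma$ meets the radical trivially. It then embeds in the adjoint group of $S$. By Auslander's theorem [Ra, Theorem 8.24], the closure of its image has solvable identity component. This component is normalized by a Zariski dense subgroup, so it is trivial. ∎

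**Corollary 3.3.** *If Theorem 1.1 fails, it fails for a group $\Gamma$ that embeds discretely in the adjoint group of $S$, where $(n,S)$ is one of*
$$(2,\mathrm{SL}_2),\quad(3,\mathrm{SL}_3),\quad(4,\mathrm{Sp}_4),\quad(4,\mathrm{SO}(2,2)),\quad(4,\mathrm{SL}_2\times\mathrm{SL}_2),\quad(4,\mathrm{SL}_3),\quad(4,\mathrm{SL}_4).$$
*All groups are real, and $\mathrm{SL}_2\times\mathrm{SL}_2$ acts on $\mathbb R^2\oplus\mathbb R^2$.*

*Proof.* The group $S$ fixes a point $o$ and acts almost faithfully on $T_oX$. The list consists of the semisimple subgroups of $\mathrm{SL}_n(\mathbb R)$, $1\le n\le4$, whose symmetric space has dimension at least $n$.

If $\dim X=4$, no quotient was taken. Otherwise $T_oX=\mathfrak u/\mathfrak u_o$ is irreducible. The proper submodule $\mathfrak u_o+[\mathfrak u,\mathfrak u]$ of $\mathfrak u$ therefore equals $\mathfrak u_o$. So $\mathfrak u_o$ is an ideal, and it vanishes by faithfulness. Hence $U$ is abelian and simply transitive, and the action is affine. ∎

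From now on we fix such a counterexample.

## 4. The case of a Levi factor other than $\mathrm{SL}_3$ or $\mathrm{SL}_4$

**Proposition 4.1.** *The group $S$ is $\mathrm{SL}_3$ or $\mathrm{SL}_4$. In the second case, $\sigma_2$ takes arbitrarily small values on $\Gamma$.*

*Proof.* Corollary 2.4(1) excludes $n=2$. If $n=4$ and $S$ is irreducible, Corollary 2.4 gives $k=1$, so $\sigma_2$ takes arbitrarily small values. This excludes $\mathrm{Sp}_4$ and $\mathrm{SO}(2,2)$, where $\sigma_2\geq1$ for a suitable norm.

Let $S=\mathrm{SL}_2\times\mathrm{SL}_2$. Since $\operatorname{cd}\Gamma\geq4$, the group $\Gamma$ is a cocompact lattice in $\mathrm{PSL}_2\times\mathrm{PSL}_2$. An irreducible such lattice has vanishing $H^1$ in every finite-dimensional real representation [Ma]. It would then fix a point of $V$, contrary to Fact 2.1.

So, virtually, $\Gamma=\Gamma_1\times\Gamma_2$. The Zariski closures $G_1,G_2$ commute and contain the respective factors $S_1,S_2$ of a Levi subgroup. Write $V=V_1\oplus V_2$ accordingly. Since $G_1$ commutes with $S_2$, its elements have the form
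$$(x_1,x_2)\mapsto(Bx_1+b,\ \chi x_2),\qquad\chi\in\mathbb R^*,$$
and symmetrically for $G_2$.

By transitivity, some element of $G_2$ moves the origin of $V_2$. Commuting with it forces $\chi=1$, and the same holds with the factors exchanged. Thus the linear part of $\Gamma$ lies in $\mathrm{SL}(V_1)\times\mathrm{SL}(V_2)$, so $\sigma_2\geq1$ and $k=2$.

When $\sigma_3\to0$, both blocks degenerate. The direction of $P$ is therefore the sum of a line of $V_1$ and a line of $V_2$. A generic translate of $P$ is then transverse to $P$, which contradicts Corollary 2.4(2). ∎

## 5. The case of an $\mathrm{SL}_3$ or $\mathrm{SL}_4$ Levi factor

Now $S=\mathrm{SL}_m$, with $(n,m)=(3,3)$, $(4,3)$ or $(4,4)$. Let $W$ be the $m$-dimensional composition factor of $V$. The map $\Gamma\to\mathrm{PGL}(W)$ is injective with discrete image.

Put $\Delta=\Gamma$ if $n=m$. Otherwise let $\Delta$ be the second derived subgroup of $\Gamma$. Call $\gamma\in\Delta$ *axial* if its eigenvalues on $W$ are positive and satisfy
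$$e^{\lambda_1}>1>e^{\lambda_2}>\dots>e^{\lambda_m}.$$
Axial elements exist, by Fact 2.2(1) if $m=3$, and by Proposition 4.1 and Fact 2.2(3) if $m=4$. We fix one, $\gamma$.

**Lemma 5.1.** *The group $\Gamma$ preserves no closed convex cone in $W$ other than $0$ and $W$.*

*Proof.* By irreducibility, such a cone would contain no line and have non-empty interior. Then $\Gamma$ would act properly on a convex domain of dimension $m-1<n$, contrary to Fact 2.1. ∎

### 5.1. Growing flats

Let $E$ be an affine space with direction $W$, on which $\Delta$ acts with Zariski dense image in $\mathrm{SL}(W)\ltimes W$. Take the fixed point of $\gamma$ as origin and an eigenbasis $e_1,\dots,e_m$, with coordinates $x_1,\dots,x_m$. Put $P_k=\langle e_1,\dots,e_k\rangle$.

**Lemma 5.2.** *Let $\mathcal P$ be a non-empty closed $\Delta$-invariant set of affine $k$-planes of $E$, with $1\le k\le m-1$. Then $P_k\in\mathcal P$. If $k\le m-2$, then $\mathcal P$ contains $P_k+te_{k+1}$ either for all $t\geq0$ or for all $t\le0$.*

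*Proof.* For $P\in\mathcal P$ and generic $\delta$, we have $\gamma^j\delta P\to P_k$.

Suppose $k\le m-2$. Let $\beta$ be axial and put $\ell=-\lambda_{m-k}(\beta)>0$. For a generic translate $P\in\mathcal P$, the directions of $\beta^{-a}P$ converge to a subspace $D$ as $a\to\infty$. Moreover, $\beta^{-a}P$ passes through a point $e^{a\ell}(w+o(1))$ with $w\notin D$.

Choose $\delta$ such that $\delta D$ is complementary to $\langle e_{k+1},\dots,e_m\rangle$, and such that the projection of $\delta w$ along $\delta D$ has a non-zero $e_{k+1}$-coordinate $\kappa$. Then
$$\gamma^b\delta\beta^{-a}P\longrightarrow P_k+\kappa e^{s}e_{k+1}\qquad\text{whenever }a,b\to\infty\text{ and }a\ell+b\lambda_{k+1}(\gamma)\to s .$$
The possible $s$ form the closed subgroup generated by $\ell$ and $\lambda_{k+1}(\gamma)$. By Fact 2.2(2), for each $\varepsilon>0$ some $\beta$ makes this subgroup $\varepsilon$-dense. One sign of $\kappa$ occurs for arbitrarily small $\varepsilon$, and $\mathcal P$ is closed. ∎

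We also use the following consequence of properness.

> (⋆) If $\beta\in\Gamma$ preserves an affine subspace on which it has no eigenvalue of modulus one, then its stable and unstable subspaces there cannot both meet $\Omega$.

Indeed, take the fixed point as origin, and let $p,q\in\Omega$ be stable and unstable respectively. Then $p+\beta^{-j}q\to p$, while its image under $\beta^j$ tends to $q$.

### 5.2. A line in the boundary

**Proposition 5.3.** *There is an equivariant affine quotient $V\to E$, with direction $W$, such that $P_1$ is approachable for the image $\Omega_E$ of $\Omega$.*

*Proof.* For any such quotient, the action of $\Delta$ is Zariski dense in $\mathrm{SL}(W)\ltimes W$, by transitivity. The connected set $\Omega_E$ meets every hyperplane, since otherwise the recession cone of its convex hull would contradict Lemma 5.1.

In particular, $\Omega_E$ contains a segment parallel to $e_1$ that crosses $\{x_1=0\}$. Its images under $\gamma^j$ converge to $P_1$. So it suffices to find $E$ with $P_1\cap\Omega_E=\varnothing$. If $n=m$, take $E=V$ and apply (⋆).

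Let $(n,m)=(4,3)$, so that $V=W\oplus\mathbb Re$ as an $S$-module. The unipotent radical of the linear part of $G$ is $0$, $\mathrm{Hom}(\mathbb Re,W)$ or $\mathrm{Hom}(W,\mathbb Re)$. It is contained in the Zariski closure of the linear part of $\Delta$.

**The case of $\mathrm{Hom}(W,\mathbb Re)$.** Put $E=V/\mathbb Re$. In suitable coordinates,
$$\gamma(y,z)=(\gamma y,\ z+\alpha),\qquad \delta(y,z)=(\delta(y),\ z+h(y))\quad(\delta\in\Delta),$$
with $h$ affine. Choose $\delta$ so that the affine functions $y_1$, $\delta(y)_1$ and $h(y)$ have independent linear parts.

Suppose $p=(te_1,z)\in\Omega$. The equations $y_1=\delta(y)_1=te^{-j\lambda_1}$ and $h(y)=0$ have solutions $y^j$ that stay bounded as $j\to\infty$. The points $p_j=(\gamma^jy^j,z)$ and $\gamma^j\delta\gamma^{-j}(p_j)$ both tend to $p$. The elements $\gamma^j\delta\gamma^{-j}$ are distinct, which contradicts properness. So $P_1\cap\Omega_E=\varnothing$.

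**The case where $W$ is invariant.** The group $\Gamma$ permutes the leaves $\{z=c\}$ parallel to $W$, and $\Delta$ preserves each leaf. The action on $z$ has no fixed point, so some $\tau\in\Gamma$ acts on it by a non-zero translation, of length $d$.

The Zariski closure of $\Delta$ is normal in the transitive group $G$, so it fixes no point. Hence $\Delta$ acts on each leaf with Zariski dense image in $\mathrm{SL}(W)\ltimes W$. Choose coordinates in which $\gamma$ is diagonal, and write $P_k(c)$ for the flats of §5.1 in the leaf $\{z=c\}$.

Let $Z$ be the $\Gamma$-invariant set of those $c$ for which $\Lambda$ contains a plane of the leaf $\{z=c\}$.

- If $c\in Z$, then $P_2(c)\subset\Lambda$ by Lemma 5.2.
- If $c\notin Z$, then $P_1(c)$ lies in $\Lambda$ by (⋆), and it is approachable within its leaf.

Thus the plane $\widetilde P=\bigcup_cP_1(c)$ lies in $\Lambda$. If the radical is trivial, then $\widetilde P=P_1(0)+\mathbb Re$, and $E=V/\mathbb Re$ works.

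It remains to exclude the radical $\mathrm{Hom}(\mathbb Re,W)$. First, $Z\neq\mathbb R$. Otherwise $\Omega$ would lie on one side of $\{x_3=0\}$. The leaves of its convex hull are $\Delta$-invariant, hence unbounded, and their common recession cone would contradict Lemma 5.1.

For $\delta$ generic in any coset of $\Delta$, the plane $\delta\widetilde P$ crosses $P_2(c)$ at a point whose $x_2$-coordinate $t_\delta(c)$ is a non-constant affine function of $c$. Its zero $c_\delta$ is the level of the point $\widetilde P\cap\delta\widetilde P$.

Let $c\notin Z$. By Lemma 5.2, $\Lambda$ contains a half-plane of $P_2(c)$ bounded by $P_1(c)$. The lines $\delta\widetilde P\cap\{z=c\}$ are approachable within the leaf, so they cannot cross its interior. Hence
$$t_\delta(c)\,t_{\delta'}(c)\geq0\qquad(c\notin Z).$$
The complement of $Z$ is non-empty and $\tau$-invariant. So this quadratic function of $c$ is positive at infinity, and the open interval between its roots lies in $Z$. This gives $|c_\delta-c_{\delta'}|\le d$. But $|c_\delta-c_{\delta^{-1}}|=2d$ for generic $\delta\in\tau^2\Delta$, a contradiction. ∎

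### 5.3. Sign conditions

From now on, singular values and approachability refer to $E$. Put $v=e_1$. Approachable lines form a closed invariant set. By Lemma 5.2, there is $\nu=\pm e_2$ such that
$$\text{the lines }\ s\nu+\mathbb Rv\quad(s\geq0)\quad\text{are all approachable.}$$

Put $\phi=x_m$. There is also $\psi=\pm x_{m-1}$ such that the half-hyperplane
$$\mathcal H=\{\phi=0,\ \psi\geq0\}$$
is disjoint from $\Omega_E$. For $m=3$, take the half-plane just found. For $m=4$, Fact 2.2 gives an element with $\lambda_2>0>\lambda_3$. By (⋆), $\Lambda$ contains a $2$-plane, and Lemma 5.2 applies with $k=2$.

Put $\pi=\phi\wedge\psi$. For $g\in\Gamma$, let $v_g,\nu_g,\phi_g,\pi_g$ be the images of $v,\nu,\phi,\pi$ under the linear part of $g$. Define the trilinear form
$$A_g(w,y,z)=\phi_g(w)\,\pi_g(y,z).$$
If a line $x+\mathbb Rw$ does not cross the interior of $\delta\mathcal H$ transversally, then $A_\delta(w,w,x-\delta(0))\le0$. Apply this to the lines $g(0)+s\nu_g+\mathbb Rv_g$, first with $s=0$ and then with $s\to\infty$. For all $\delta,g\in\Gamma$ we obtain
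$$A_\delta\big(v_g,v_g,g(0)-\delta(0)\big)\le0,\tag{1}$$
$$A_\delta(v_g,v_g,\nu_g)\le0.\tag{2}$$

**Remark 5.4.** Let $\mathcal U\subset G$ be non-empty and Zariski open, and let $g\in\Gamma$. For generic $\delta$, we have $g\gamma^j\delta\in\mathcal U$ for infinitely many $j>0$. This holds because the Zariski closure of $\{\gamma^j:j\geq j_0\}$ contains the identity. Moreover, the plane $g\gamma^j\delta\langle v,\nu\rangle$ tends to $g\langle v,\nu\rangle$.

**Lemma 5.5.** *For all $\delta,g\in\Gamma$,*
$$\phi_\delta(v_g)\,\phi_g(v_\delta)\geq0.\tag{3}$$

*Proof.* We must show that $q(g)=\phi(gv)\,\phi(g^{-1}v)$ is non-negative. For $m=3$, we have
$$\pi(v_g,\nu_g)=-\det(e_1,ge_1,ge_2)=-\det(g|_W)\,\phi(g^{-1}v).$$
As $\det(g|_W)>0$, the claim follows from (2).

For $m=4$, the number $\pi(v_g,\nu_g)$ is a fixed non-zero multiple of $\det(v,\nu,gv,g\nu)$. It is therefore unchanged when $g$ is replaced by $g^{-1}$. Applying (2) to both elements gives $q>0$ on a Zariski open subset of $\Gamma$.

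Let $g$ be any element with $q(g)\neq0$. For generic $\delta$,
$$q(g\gamma^j\delta)\sim e^{j(\lambda_1-\lambda_4)}c(\delta)\,q(g),\qquad c(\delta)=x_1(\delta v)\,\phi(\delta^{-1}e_4).$$
By Remark 5.4, $c(\delta)q(g)>0$ for generic $\delta$. So the non-zero values of $q$ all have the same sign, which is positive. ∎

**Lemma 5.6.** *Along any sequence of distinct elements of $\Gamma$, both $\sigma_2/\sigma_m$ and $\sigma_1/\sigma_{m-1}$ tend to infinity.*

*Proof.* By passing to inverses, it suffices to treat the first ratio. Suppose it is bounded along $g_i$. By discreteness, $\sigma_1/\sigma_2\to\infty$.

After extraction, the singular directions and the ratios of singular values converge. Let $h$ be the limit of the longest axes, and let $[w]$ be the projective limit of $w_i=g_i^{-1}h$. For generic $\delta$,
$$u_i=\sigma_1^{-1}g_iv_\delta\longrightarrow u\in\mathbb R^*h,\qquad \theta_i=\sigma_m\,\phi_\delta\circ g_i^{-1}\longrightarrow\theta ,\qquad \theta_i(u_i)=0.$$
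Inequality (3) gives $\theta_i(u_l)\theta_l(u_i)\geq0$. Letting $l\to\infty$, we get $\theta_i(u)\theta(u_i)\geq0$.

Write $u=t_iu_i+d_i$ with $d_i\perp u_i$, so that $t_i\to1$. Since $\theta(u)=0$, the last inequality reads $\theta_i(d_i)\theta(d_i)\le0$. Hence
$$|\theta_i(u)|=|\theta_i(d_i)|\le|(\theta_i-\theta)(d_i)|=o(|d_i|).$$
On the other hand, $|\theta_i(u)|\asymp\sigma_m|\phi_\delta(w_i)|$ and $|d_i|\asymp|u\wedge u_i|=O(\sigma_2|w_i|)$. Therefore $\phi_\delta(w)=0$ for generic $\delta$, which is absurd. ∎

## 6. Proof of Theorem 1.1

### 6.1. A vector field

By Zariski density and finite-dimensionality, there is a finite set $F\subset\Gamma$ with the following properties.

- **(F1)** For all independent vectors $w,y$, some $s\in F$ has $A_s(w,w,y)\neq0$.
- **(F2)** For all independent covectors $\phi',\psi'$, some $s\in F$ has $\phi'(v_s)\,(\phi'\wedge\psi')(v_s,\nu_s)\neq0$.

Put $A=\sum_{s\in F}A_s$. Choose a continuous, compactly supported function $\omega\geq0$ on $\Omega$, with $\omega\geq1$ on $F^{-1}K$. Put $\omega_g(x)=\omega(g^{-1}(x))$.

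If $n>m$, fix lifts of $v,\nu$ to $V$, and let forms on $W$ act on $V$ through the projection. For $x\in\Omega$, define a covector and a vector by
$$\eta_x=\sum_{g}\omega_g(x)\,A(v_g,v_g,\cdot\,),$$
$$Y_x=-\sum_g\omega_g(x)\Big(A(v_g,v_g,\nu_g)\,\nu_g-A(\nu_g,v_g,\nu_g)\,v_g\Big).$$
Both depend continuously on $x$. Only those $g$ with $g_x^{-1}g$ in a fixed finite set contribute.

Put $\rho=\sigma_1^2\sigma_2$, evaluated at $g_x$. Then $\rho^{-1}g_x^{-1}Y_x$ is bounded. For a fixed point $p$, decompose
$$x-p=(x-g(0))+(g(0)-s(0))+(s(0)-p).$$
In each term of $\eta_x(x-p)$, the three summands contribute $O(\rho)$, a non-positive number by (1), and $O(\sigma_1^2)$. Hence
$$\eta_x(x-p)\le C\,\sigma_1^2\,(1+\sigma_2).\tag{4}$$

Let $x_i$ leave every compact subset of $\Omega$, and put $g_i=g_{x_i}$. We extract a subsequence along which the following converge:

- the weights $\omega_{g_ig}(x_i)$, to numbers $\omega_g$;
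- the ratios of singular values of $g_i$, in $[0,\infty]$;
- the singular bases of $g_i$, to $(f_j)$ at the source and $(h_j)$ at the target.

By Lemma 5.6, either $\sigma_1/\sigma_2\to\infty$ or $\sigma_2/\sigma_3\to\infty$.

**Claim 6.1.** *The forms $\rho^{-1}g_i^*A$ converge to $\bar\phi\otimes(\bar\phi\wedge\bar\psi)$, with $\bar\phi,\bar\psi$ independent. If $\sigma_1/\sigma_2\to\infty$, one can take $\bar\phi=f_1^*$, and then $\bar\psi(f_m)=0$.*

*Proof.* If $\sigma_1/\sigma_2\to\infty$, each $\rho^{-1}g_i^*A_s$ converges to a form $f_1^*\otimes(f_1^*\wedge\psi_s')$. Here $\psi'_s(f_m)=0$ because $\sigma_m/\sigma_2\to0$. If $\sigma_2/\sigma_3\to\infty$, it converges to $\phi_s'\otimes(f_1^*\wedge f_2^*)$ with $\phi'_s\in\langle f_1^*,f_2^*\rangle$. In both cases the sum has the stated shape, provided it is non-zero.

By (F1) applied to $h_1,h_2$, one of these limits is non-zero. By (F2), it is non-zero on some $(v_t,v_t,\nu_t)$. All the limits are non-positive there by (2), so their sum is non-zero. ∎

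Put $n_g=\bar\phi(v_g)\nu_g-\bar\phi(\nu_g)v_g$. Then $\bar\phi(n_g)=0$, and (2) gives
$$\bar\phi(v_g)\,\bar\psi(n_g)\le0\qquad(g\in\Gamma),\tag{5}$$
with strict inequality for some $g\in F$. In $W$ we have
$$\rho^{-1}g_i^{-1}Y_{x_i}\longrightarrow \bar Y=-\sum_g\omega_g\,\bar\psi(n_g)\,n_g,\qquad\bar\psi(\bar Y)<0 .$$
Consequently,
$$\rho^{-2}\eta_{x_i}(Y_{x_i})\longrightarrow-\Big(\sum_g\omega_g\bar\phi(v_g)^2\Big)\Big(\sum_g\omega_g\bar\psi(n_g)^2\Big)<0.$$
As the sequence was arbitrary, there is $c>0$ such that
$$\eta_x(Y_x)\le-c\rho^2\quad\text{outside a compact subset of }\Omega.\tag{6}$$

### 6.2. Rays

For compact sets $B\subset\Omega$ and $B'\subset V$, volume preservation and properness give
$$\sum_g\operatorname{vol}(B\cap gB')=\sum_g\operatorname{vol}(g^{-1}B\cap B')<\infty .$$
So for almost every $p\in\Omega$, each bounded subset of $V$ contains $g^{-1}(p)$ for only finitely many $g$. Fix such a point $p$.

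**Proposition 6.2.** *For $x$ outside a compact subset of $\Omega$, the ray $x+\mathbb R_{\geq0}Y_x$ does not contain $p$.*

*Proof.* Otherwise $p=x_i+T_i\rho^{-1}Y_{x_i}$, with $T_i\geq0$, along a sequence as above. The choice of $p$ forces $T_i\to\infty$. By (4) and (6), $cT_i\sigma_2\le C(1+\sigma_2)$. So $T_i\sigma_2$ is bounded and $\sigma_2\to0$.

We have $\sigma_1/\sigma_2\to\infty$. For $m=3$ this is Lemma 5.6, and for $m=4$ it follows from $\sigma_1\geq1$. We take $\bar\phi=f_1^*$.

Now work in $E$. Pull back by $g_i$ a ball of $\Omega_E$ centred at the image of $p$, and rescale by $1/T_i$. The result is an ellipsoid whose centre tends to $\bar Y$. Its $j$-th semi-axis is comparable to $1/(T_i\sigma_j)$. These lengths are bounded below for $j\geq2$, and tend to infinity for $j=m$.

Thus, for all $y\in\ker f_1^*$ near $\bar Y$, the line $y+\mathbb Rf_m$ is a limit of segments in $T_i^{-1}\Omega_E$. For fixed $\delta$, the half-hyperplanes $T_i^{-1}\delta\mathcal H$ avoid $T_i^{-1}\Omega_E$. They converge to the image of $\mathcal H$ under the linear part of $\delta$. The line cannot cross the interior of this limit transversally, so
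$$A_\delta(f_m,f_m,y)\le0\qquad(\delta\in\Gamma).\tag{7}$$

**The case $m=3$.** For generic $\delta$, the vector $n_\delta/\bar\phi(v_\delta)$ lies in the interior of the half-plane $\mathbb Rv_\delta+\mathbb R_{\geq0}\nu_\delta$. By (5), $\bar\psi$ is negative on it. Since $\bar\psi(f_3)=0$, a positive multiple of this vector equals $\bar Y$ modulo $f_3$. So $\bar Y+\mathbb Rf_3$ crosses the half-plane transversally, a contradiction.

**The case $m=4$.** If $\sigma_3/\sigma_2\to0$, then (7) holds for all $y\in\bar Y+\mathbb Rf_3$. This gives $A_\delta(f_4,f_4,f_3)=0$ for all $\delta$, contrary to (F1). By Lemma 5.6, we may therefore assume $\sigma_4/\sigma_3\to0$.

For generic $s$, the tensors $(\sigma_4/\sigma_1)\,g_i^{-1}v_s\otimes(\phi_s\circ g_i)$ tend to a non-zero multiple of $f_4\otimes f_1^*$. By (3), the non-zero values of $\phi_\delta(f_4)\,\bar\phi(v_\delta)$ all have the same sign.

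Let $[\cdot,\cdot]$ be the determinant in the coordinates $f_2,f_3$. The number $\pi_\delta(f_4,y)$ is a fixed non-zero multiple of $\det(v_\delta,\nu_\delta,y,f_4)=\pm[n_\delta,y]$, where the sign does not depend on $\delta$. Combining this with (5) and (7), we find a fixed sign $\varepsilon$ such that
$$\varepsilon\,\bar\psi(n_\delta)\,[n_\delta,y]\geq0$$
whenever $\phi_\delta(f_4)\,\bar\phi(v_\delta)\ne0$.

The left side is a quadratic form in $v_\delta\wedge\nu_\delta$. By Remark 5.4, the inequality holds for every $\delta$. Summing with the weights $\omega_\delta$ gives $\varepsilon[\bar Y,y]\le0$ for all $y\in\ker f_1^*$ near $\bar Y$. Hence $\bar Y\in\mathbb Rf_4$, which contradicts $\bar\psi(\bar Y)<0$. ∎

### 6.3. The final contradiction

Let $D\subset\Omega$ be a sufficiently large compact set with smooth boundary, containing $p$ in its interior. By (6) and Proposition 6.2, the maps $x\mapsto x-p$ and $x\mapsto Y_x$ from $\partial D$ to $V\setminus\{0\}$ are homotopic. So **$Y$ has degree one on $\partial D$**. We show that its degree is zero.

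If $n>m$, then by (6) $Y$ never points along the kernel of $V\to W$, and we are done. Assume $n=m$. Put $\eta(w)=A(w,w,\cdot\,)$, and define
$$\mathcal L=\big\{[w]\in\mathbb P(V):\ \exists\,y\notin\mathbb Rw,\ \forall\delta\in\Gamma,\ A_\delta(w,w,y)\le0\big\}.$$
This set is closed. By (F1), $\eta(w)\neq0$ for $[w]\in\mathcal L$.

**Claim 6.3.** *We have $\mathcal L\neq\mathbb P(V)$.*

*Proof.* Take generic $\delta_1,\dots,\delta_m$, and abbreviate $\phi_j=\phi_{\delta_j}$ and $\pi_j=\pi_{\delta_j}$. Let $w_0$ span $\bigcap_{j<m}\ker\phi_j$, so that $\phi_m(w_0)\neq0$. For $w$ near $w_0$, the covectors $\pi_j(w,\cdot)$ with $j<m$ form a basis of the annihilator of $w$. In this basis, the coordinates of $\pi_m(w,\cdot)$ are non-zero and have constant signs.

The numbers $\phi_j(w)$, $j<m$, take all sign patterns near $w_0$. So we can choose $w$ such that $A_{\delta_m}(w,w,\cdot)$ is a combination of the $A_{\delta_j}(w,w,\cdot)$, $j<m$, with negative coefficients. If all $m$ covectors are non-positive on $y$, they all vanish on $y$, and so $y\in\mathbb Rw$. Thus $[w]\notin\mathcal L$. ∎

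Choose an open set $O\subsetneq\mathbb P(V)$ containing $\mathcal L$, on which $\eta$ does not vanish. Consider the tensor
$$B_x=\sum_g\omega_g(x)\,v_g\otimes(v_g\wedge\nu_g).$$
Take a sequence as in §6.1, and put $w_g=\lim\sigma_1^{-1}g_iv_g$.

- If $\sigma_1/\sigma_2\to\infty$, all the $w_g$ are multiples of $h_1$.
- If $\sigma_2/\sigma_3\to\infty$, they lie in $\langle h_1,h_2\rangle$, and the normalized bivectors tend to multiples of $h_1\wedge h_2$.

In both cases $\rho^{-1}B_{x_i}\to\bar v\otimes\bar\Pi$. Here $\bar\Pi$ is a simple bivector whose plane contains every $w_g$, and $\bar v$ is a combination of those $w_g$ with $\omega_g>0$. By (5), $A(\bar v\otimes\bar\Pi)<0$, so the limit is non-zero. By (2), $[\bar v]\in\mathcal L$.

Outside a compact set, the normalized $B_x$ is therefore close to a tensor of rank one. Its top singular direction $[\bar v_x]\in\mathbb P(V)$ is well defined, is continuous in $x$, and lies in $O$.

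Choose a non-zero $y$ in the plane of $\bar\Pi$ with $A(y\otimes\bar\Pi)=0$. There is $\kappa\neq0$ such that $w\wedge y=\kappa A(w\otimes\bar\Pi)\,\bar\Pi$ for all $w$ in this plane. Hence
$$\eta(w)(y)=\kappa\,A(w\otimes\bar\Pi)^2 .$$
It follows that $\eta(\bar v)$ and $\lim\sigma_1^{-2}\eta_{x_i}=\sum\omega_g\eta(w_g)$ take non-zero values of the same sign on $y$. So, outside a compact set, $\eta_x$ and $\eta(\bar v_x)$ never point in opposite directions.

Identify vectors and covectors by the Euclidean structure, and take $\bar v_x$ of unit length. By (6), on $\partial D$ we have homotopies through non-vanishing maps
$$Y\ \simeq\ -\eta_x\ \simeq\ -\eta(\bar v_x).$$
The last map factors through $O$. This is an $(m-1)$-manifold with no compact component, so $H_{m-1}(O;\mathbb Z)=0$. Hence $Y$ has degree zero on $\partial D$, and this contradiction proves Theorem 1.1. ∎
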